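\documentclass[reqno,oneside,letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\omega}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ri}{ri}

\title[Existence of Quota Equilibrium]{An Exact Condition for the Existence of Quota Equilibrium}
\author{Claude}
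\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The existence theorem of Anderson and Duanmu for quota equilibrium assumes that each agent can use up exactly her own emission rights in autarky. We replace this by the condition that no agent is a burden: no group can enlarge its consumption possibilities by scaling down the other agents. For orthant consumption sets and strictly feasible quotas, the condition is necessary and sufficient for existence under all continuous, convex and monotone preferences, with externalities and price dependence. A feasible quota may have no equilibrium. If agents can survive without emitting and have a desired good to spare, every strictly feasible quota has an equilibrium under some rebate scheme. If, in addition, the only externality is harm from total emissions and preferences are jointly convex, some quota has a full Pareto optimal equilibrium.
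\end{abstract}

\maketitle

\section{Introduction}

A government that caps emissions and distributes the rights to emit needs to know that markets can clear afterwards. \citet{AD23,AD25} made this question precise by introducing quota equilibrium, in an Arrow--Debreu model with bads, negative prices and general externalities. Their main theorem gives sufficient conditions for existence.\footnote{Numbered references, and statements about hypotheses, refer to \citet{AD23}.} Those conditions sharply restrict the quota and its distribution. In this paper, we determine which restrictions are needed.

\subsection{Survival and Emission Rights}

At a quota equilibrium, net emissions equal the quota. A right to emit is therefore also an obligation, and its value may be negative. Anderson and Duanmu keep agents solvent through a survival assumption. Using only her endowment and her shares of the firms, each agent must be able to reach her consumption set while emitting exactly her part of the quota.

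Consider an agent who holds no shares of private firms, and who neither owns nor absorbs $\mathrm{CO}_2$. The assumption forces her part of the quota to be zero. One such agent is thus enough to exclude a per capita rebate of quota revenue. This happens in Example 1 of \citet{AD23}. However, the assumption cannot simply be deleted. With the endowments and technology of that example, there are feasible quotas and linear utilities for which no equilibrium exists.

\subsection{Comparison of our Results to the Theorem of Anderson and Duanmu}

Suppose that some agents are scaled down, together with their endowments, shares and rights. We say that \emph{no agent is a burden} if whatever the remaining agents can then consume is also available to them in the original economy. The condition involves neither prices nor preferences.

\begin{enumerate}
\item Theorem \ref{thm:exist} establishes existence under this condition, for arbitrary closed convex consumption sets. It contains the theorem of Anderson and Duanmu, after a correction that their statement requires when individual production sets are not convex (Corollary \ref{cor:AD} and Example \ref{ex:nonconvex}). It also dispenses with their closedness assumption on production plus disposal, and with the uniformity of non-satiation across prices.

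\item Theorem \ref{thm:exact} shows that the condition is exact when the consumption sets are translates of one orthant, as in all of their examples. If it holds, equilibrium exists for all continuous, convex and monotone preferences. If it fails, there is a linear utility function, common to all agents, for which no equilibrium exists. In this setting, no weaker condition on endowments, technology and rights can suffice.

\item Theorem \ref{thm:range} uses a survival assumption that does not mention the quota. Every strictly feasible quota then has an equilibrium under some rebate scheme. With one pollutant, such a quota has an equilibrium under every distribution of rights, provided that no unregulated equilibrium emits less.

\item Theorem \ref{thm:pareto} answers, for convex preferences, the first question in Section 4 of \citet{AD23}. For any continuous rule for distributing rights, some quota has a full Pareto optimal equilibrium. Example \ref{ex:pareto} shows that there may be no quota all of whose equilibria are optimal.
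\end{enumerate}

\subsection{Comparison with Other Approaches}

\subsubsection{Survival in Autarky}
Anderson and Duanmu derive their theorem from Proposition 3.2.3 of \citet{Flo03}, and inherit its survival assumption. \citet{ADKU25} adapt Florenzano's results to obtain quota equilibrium with a measure space of agents. \citet{HY16} and \citet{PY22} relax continuity of preferences and interiority of endowments. We keep continuity, and allow budget sets to be empty at some prices.

\subsubsection{Irreducibility}
The closest precedents are \citet{Moo75} and \citet{McK81}, who dispense with individual survival by assuming irreducibility; see also \citet{Ham93}. The idea of rescaling agents comes from this literature. Irreducibility requires each group to gain from having more of the others. It is a sufficient condition on a given profile of preferences over own consumption. Our condition requires that a group gain no opportunities from having less of the others, and it characterizes existence across all profiles, including those with externalities. \citet{BC88} restrict incomes at every production equilibrium. Our proof needs solvency at only one of the prices supporting a given plan.

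\subsubsection{Exact Conditions}
\citet{Gal76} characterizes existence in linear exchange economies. For indivisible goods, \citet{BEJKT20} reduce existence with income effects to existence with transferable utility. Theorem \ref{thm:exact} is a reduction in a similar spirit, in which endowments are fixed and the obstacle is insolvency.

\subsubsection{Efficient Quotas}
\citet{CHS00} show that the efficiency of a permit market depends on the distribution of permits. \citet{Pra00} obtains an efficient cap for fixed permit ratios in a smooth model, and \citet{Fol67} has an analogous result for public goods financed by proportional taxes. Theorem \ref{thm:pareto} carries this idea to the present model, with several pollutants and without smoothness or ordered preferences.

\subsection{Structure of the Paper}

Section \ref{sec:model} presents the model, the existence theorem and its converse. Section \ref{sec:choice} studies the government's choice of rebates and of the quota. Section \ref{sec:conclude} states what remains open. Appendix \ref{app:fp} contains the fixed point argument shared by our existence results, and Appendix \ref{app:ex} verifies the examples.

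\section{Production Economy with Quota}\label{sec:model}

There are $\ell$ commodities, of which the first $k$ are regulated. We write $\one_s$ for the $s$-th unit vector, $\|\cdot\|$ for the sum norm, and $E(v)=(v,0)\in\R^\ell$ for $v\in\R^k$. Given a price $p$, the price of emission rights is $\tau(p)=-(p_1,\dots,p_k)$.

\begin{definition}
A \emph{finite production economy with quota} consists of preferences, described below, and the following data:
\begin{enumerate}[(i)]
\item a finite set $\Omega$ of agents, with non-empty, closed and convex consumption sets $X_\om\subset\Rp^\ell$ and endowments $e_\om\in\Rp^\ell$;
\item a finite set $J$ of firms with non-empty production sets $Y_j\subset\R^\ell$, including a government firm with $Y_0=\{0\}$;
\item shares $\theta_{\om j}\geq0$ with $\sum_\om\theta_{\om j}=1$, where the $\theta_{\om0}$ are called \emph{rebate shares};
\item a quota $-m^{(j)}\in\Rp^k$ for each firm;
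\item a disposal cone $Z=\{0\}^k\times\prod_{n>k}Z_n$, where each $Z_n$ is $\{0\}$ or $\R_{\leq0}$.
\end{enumerate}
Agent $\om$ holds the \emph{rights} $q_\om=-\sum_j\theta_{\om j}m^{(j)}$, and the total quota is $Q=\sum_\om q_\om$.
\end{definition}

Let $\cA=\prod_\om X_\om$, $Y=\prod_jY_j$, $\bar X=\sum_\om X_\om$, $\bar Y=\sum_jY_j$ and $e=\sum_\om e_\om$. Let $Z^\circ=\{p:p\cdot z\leq0\text{ for all }z\in Z\}$ and $\Delta^\circ=\{p\in Z^\circ:\|p\|=1\}$.

Let $\cQ\subset\R^k$ be a closed convex set of emission vectors. A triple $(x,y,v)\in\cA\times Y\times\cQ$ is \emph{$\cQ$-feasible} if
\[
\sum_\om x_\om-e-\sum_jy_j+E(v)\in Z.
\]
Production affects preferences through a fixed linear map $L$. The identity allows dependence on every firm's plan, while $Ly=\sum_jy_j$ allows dependence on the total. The \emph{outcome} of $(x,y,v)$ is $f=(x,Ly,v)$, and $F(\cQ)$ is the set of outcomes of $\cQ$-feasible triples. We denote by $U_\om(f,p)\subset X_\om$ the set of bundles that $\om$ strictly prefers to $x_\om$, given $f$ and $p\in\Delta^\circ$. Neither completeness nor transitivity is assumed.

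\begin{definition}
\begin{enumerate}[(i)]
\item The technology is \emph{regular on $\cQ$} if $\bar Y$ is convex and $F(\cQ)$ is compact and convex.
\item Agent $\om$ \emph{desires} commodity $s$ if, for all $t>0$, we have $X_\om+t\one_s\subset X_\om$, and $x_\om+t\one_s\in U_\om(f,p)$ throughout $F(\cQ)\times\Delta^\circ$.
\item Preferences are \emph{admissible on $\cQ$} if some agent desires some commodity, and each $U_\om$ is lower hemicontinuous on $F(\cQ)\times\Delta^\circ$, with non-empty convex values that are open in $X_\om$ and do not contain $x_\om$.
\end{enumerate}
When $\cQ$ is not mentioned, it is $\{Q\}$.
\end{definition}

The \emph{holdings}, \emph{income} and \emph{surplus} of agent $\om$ are
\begin{gather*}
A_\om=\conv\Big(e_\om-E(q_\om)+\sum_j\theta_{\om j}Y_j\Big),\\
w_\om(p)=\sup p\cdot A_\om,\qquad \sigma_\om(p)=\sup p\cdot(A_\om-X_\om).
\end{gather*}
Thus $w_\om(p)=p\cdot e_\om+\sum_j\theta_{\om j}\Pi_j(p)+\tau(p)\cdot q_\om$, where $\Pi_j(p)=\sup p\cdot Y_j$ and $0\cdot\infty=0$. If $\bar Y$ is convex, then $\sum_\om A_\om=e-E(Q)+\bar Y$. In that case, $x\in\cA$ is part of a feasible triple if and only if $\sum_\om x_\om\in\sum_\om A_\om+Z$.

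\begin{definition}\label{def:eq}
A \emph{quota equilibrium} is a feasible triple $(x,y,Q)$, with outcome $f$, and a price $p\in\Delta^\circ$ such that:\footnote{Anderson and Duanmu obtain $p\in Z^\circ$ as a conclusion of their theorem. We include it in the definition.}
\begin{enumerate}
\item $p\cdot y_j=\Pi_j(p)$ for all $j$;
\item for all $\om$, $p\cdot x_\om\leq w_\om(p)$, and $p\cdot u>w_\om(p)$ for all $u\in U_\om(f,p)$.
\end{enumerate}
A \emph{quota quasi-equilibrium} is defined by replacing $>$ with $\geq$.
\end{definition}

\subsection{Existence of Quota Equilibrium}

We use two conditions, neither of which involves preferences.

\begin{definition}\label{def:burden}
\begin{enumerate}[(i)]
\item The quota $Q$ is \emph{strictly feasible} if $0$ is an interior point of $e-E(Q)+\bar Y+Z-\bar X$.
\item \emph{No agent is a burden} if, whenever $\alpha\in[0,1]^\Omega$ and $x'\in\cA$ satisfy
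\begin{equation}\label{eq:scaled}
\sum_\om\alpha_\om x'_\om\in\sum_\om\alpha_\om A_\om+Z,
\end{equation}
there is a feasible triple $(x,y,Q)$ such that $x_\om=x'_\om$ for every $\om$ with $\alpha_\om=1$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:exist}
Suppose that the technology is regular, preferences are admissible, the quota is strictly feasible, and no agent is a burden. Then a quota quasi-equilibrium exists. Every quota quasi-equilibrium is a quota equilibrium if, in addition:
\begin{enumerate}
\item[\textup{(R)}] there is a set $M$ of commodities such that, for every $p\in\Delta^\circ$:
\begin{itemize}
\item some agent with $\sigma_\om(p)>0$ desires every commodity in $M$;
\item if $p_s>0$ for all $s\in M$, an agent with $\sigma_\om(p)=0$ never strictly prefers one $p$-cheapest bundle of $X_\om$ to another.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:hyp}
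\begin{enumerate}
\item Survival in autarky gives a bundle $\hat x_\om\in A_\om\cap X_\om$ for each $\om$. Then no agent is a burden: given \eqref{eq:scaled}, take $x_\om=\alpha_\om x'_\om+(1-\alpha_\om)\hat x_\om$.
\item Strict feasibility does not depend on ownership. If it holds for one quota, then by convexity it holds for every quota in the interior of the set of feasible emission vectors. It implies
\begin{equation}\label{eq:surplus}
\sum_\om\sigma_\om(p)>0\qquad\text{for all }p\in\Delta^\circ.
\end{equation}
Hence the first part of (R) is automatic if all agents desire the commodities in $M$.
\end{enumerate}
\end{remark}

The proof adjusts welfare weights, as in \citet{Neg60}. Since there are no utility functions, we use normal vectors to the preferred sets, as in the variational approach to games \citep{AuD08}. There are three steps:
\begin{enumerate}
\item A planner maximizes a weighted sum of these linear objectives over feasible outcomes;
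\item We show that, at one of the planner's shadow prices, all agents of weight zero are solvent;
\item This is the boundary condition under which the weights can be chosen to balance all budgets.
\end{enumerate}
We state the tools for a general $\cQ$, for use in Section \ref{sec:choice}, and prove them in Appendix \ref{app:fp}. The first lemma collects standard facts.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item Let $\cC\subset\R^\ell\times\R$ be convex and stable under decreasing the last coordinate, with $0$ interior to its projection on $\R^\ell$. If $(0,t)\in\cC$ implies $t\leq V$, there is $p$ such that $p\cdot b+t\leq V$ for all $(b,t)\in\cC$.
\item Let $U$ be relatively open in a convex set $T$. An affine function that is non-negative on $U$ and negative somewhere on $T$ is positive on $U$.
\item Let $T$ be a closed convex subset of a Euclidean space, and let $a$ be a continuous map from a metric space to $T$. Let $U$ be lower hemicontinuous, with non-empty convex values that are open in $T$, and $a(\xi)\notin U(\xi)$ for all $\xi$. Then there is a correspondence $G$, with closed graph and non-empty convex values in the unit ball, such that $g\cdot(u-a(\xi))\geq0$ for all $g\in G(\xi)$ and $u\in U(\xi)$. The inequality is strict on the non-empty set $U(\xi)\cap\ri T$, where $\ri$ denotes relative interior.
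\end{enumerate}
\end{lemma}

Suppose that $\cQ$ contains a strictly feasible quota and that the technology is regular on $\cQ$. For $c\in(\R^\ell)^\Omega$ and $h\in\R^k$, define
\begin{align*}
V(c,h)&=\max_{f\in F(\cQ)}\Big(\sum_\om c_\om\cdot x_\om-h\cdot v\Big),\\
\varphi_\om(c_\om,p)&=p\cdot e_\om+\sum_j\theta_{\om j}\Pi_j(p)+\sup\,(c_\om-p)\cdot X_\om,\\
\Phi(c,h,p)&=\sum_\om\varphi_\om(c_\om,p)+\sup\,(\tau(p)-h)\cdot\cQ.
\end{align*}
Note that $\sigma_\om(p)=\varphi_\om(0,p)+\tau(p)\cdot q_\om$. The set of \emph{shadow prices} is
\[
D(c,h)=\{p\in Z^\circ:\Phi(c,h,p)\leq V(c,h)\}.
\]

\begin{lemma}\label{lem:dual}
\begin{enumerate}
\item $\Phi(c,h,p)\geq V(c,h)$ for all $p\in Z^\circ$.
\item If a $\cQ$-feasible triple $(x,y,v)$ attains $V(c,h)$ and $p\in D(c,h)$, then $x_\om$ maximizes $c_\om-p$ on $X_\om$, $y_j$ maximizes $p$ on $Y_j$, $v$ maximizes $\tau(p)-h$ on $\cQ$, and
\begin{equation}\label{eq:walras}
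p\cdot\sum_\om x_\om=p\cdot e+\sum_j\Pi_j(p)+\tau(p)\cdot v.
\end{equation}
\item $D$ has closed graph and non-empty convex values, and is bounded on bounded sets.
\item Each $\varphi_\om$ is continuous on the graph of $D$, and affine in $p$ on each $D(c,h)$.
\end{enumerate}
\end{lemma}

Suppose that agent $\om_0$ desires $s$. Let $\Lambda$ be the simplex of weights on $\Omega$. Let $\Gamma$ be the set of families $\gamma=(g_\om,h_\om)_{\om\in\Omega}$ of points in the unit ball of $\R^\ell\times\R^k$ with $(g_{\om_0})_s\geq0$. A pair $(\lambda,\gamma)\in\Lambda\times\Gamma$ determines the objective
\[
c_\om=\lambda_\om g_\om,\qquad h=\sum_\om\lambda_\om h_\om.
\]
Every shadow price for such an objective has $p_s\geq0$, because $\varphi_{\om_0}$ is finite there. By Lemma \ref{lem:dual}, all these prices lie in a compact convex set $P\subset\{p\in Z^\circ:p_s\geq0\}$. Let $\Delta_+=\{p\in\Delta^\circ:p_s\geq0\}$.

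Fix a correspondence $G$ from $F(\cQ)\times\Delta_+$ to $\Gamma$ with closed graph and non-empty convex values. A \emph{state} is a point
\[
\zeta=(f,\lambda,\gamma,p,\hat p)\in F(\cQ)\times\Lambda\times\Gamma\times P\times\Delta_+.
\]
It is \emph{consistent} if $f$ attains $V(c,h)$, $p\in D(c,h)$, $\gamma\in G(f,\hat p)$ and $p=\|p\|\hat p$. The consistent states form a closed set. In the next result, $\rho_\om$ is the income that agent $\om$ receives from emission rights.

\begin{proposition}\label{prop:fp}
Let $\rho_\om(\zeta,p')$, $\om\in\Omega$, be continuous real functions that are affine in $p'\in\R^\ell$. Suppose that:
\begin{enumerate}[(a)]
\item $\sum_\om\rho_\om(\zeta,p)=\tau(p)\cdot v$ at every consistent state;
\item for every state there is $p'\in D(c,h)$ such that $\varphi_\om(0,p')+\rho_\om(\zeta,p')\geq0$ whenever $\lambda_\om=0$.
\end{enumerate}
Then there is a consistent state at which, for all $\om$,
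\[
p\cdot x_\om=p\cdot e_\om+\sum_j\theta_{\om j}\Pi_j(p)+\rho_\om(\zeta,p).
\]
\end{proposition}

For admissible preferences, the \emph{standard choice} of $G$ sets $h_\om=0$ and obtains $g_\om$ by applying Lemma \ref{lem:convex}(3) to $U_\om$. Then $(g_{\om_0})_s\geq0$, since $\om_0$ desires $s$. At a consistent state, Lemma \ref{lem:dual}(2) gives
\begin{equation}\label{eq:support}
p\cdot(u-x_\om)\geq\lambda_\om g_\om\cdot(u-x_\om)\geq0\qquad\text{for all }u\in U_\om(f,\hat p).
\end{equation}
If $\lambda_\om>0$, the second inequality is strict for some $u$. Hence $p\neq0$ and $\hat p=p/\|p\|$.

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Take $\cQ=\{Q\}$, the standard choice of $G$, and $\rho_\om(\zeta,p')=\tau(p')\cdot q_\om$. Condition (a) of Proposition \ref{prop:fp} is immediate. Condition (b) follows from the next claim.

\begin{claim}
For every $c$, there is $p\in D(c,0)$ such that $\sigma_\om(p)\geq0$ whenever $c_\om=0$.
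\end{claim}
\begin{proof}
Let $B=\{\om:c_\om=0\}$. Let $\cC$ consist of the pairs
\[
\Big(\sum_\om\alpha_\om(a_\om-x_\om)+z,\ t\Big),\qquad t\leq\sum_\om c_\om\cdot x_\om,
\]
where $a_\om\in A_\om$, $x_\om\in X_\om$, $z\in Z$, $\alpha_\om\in[0,1]$ for $\om\in B$, and $\alpha_\om=1$ for $\om\notin B$. This set is convex, because $[0,1](A_\om-X_\om)$ is convex and agents in $B$ do not enter the objective. By strict feasibility, $0$ is interior to its projection. Since no agent is a burden, $(0,t)\in\cC$ implies $t\leq V(c,0)$.

Take $p$ from Lemma \ref{lem:convex}(1). As $Z$ is a cone, $p\in Z^\circ$. Now take the supremum of $p\cdot b+t$ over $\cC$. An agent outside $B$ contributes $\varphi_\om(c_\om,p)+\tau(p)\cdot q_\om$, and an agent in $B$ contributes $\max\{\sigma_\om(p),0\}$. Therefore
\[
\Phi(c,0,p)+\sum_{\om\in B}\max\{-\sigma_\om(p),0\}\leq V(c,0).
\]
Thus $p\in D(c,0)$, and the sum vanishes by Lemma \ref{lem:dual}(1).
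\end{proof}

Proposition \ref{prop:fp} yields a consistent state with $p\cdot x_\om=w_\om(p)$ for all $\om$. Choose a feasible triple with outcome $f$. By Lemma \ref{lem:dual}(2) and \eqref{eq:support}, this triple and $\hat p$ form a quota quasi-equilibrium.

Now assume (R), and consider any quota quasi-equilibrium, with price $p$. All surpluses are non-negative. By Lemma \ref{lem:convex}(2), every agent with positive surplus satisfies condition (2) of Definition \ref{def:eq}. One such agent desires every commodity in $M$, so $p_s>0$ for all $s\in M$. The budget set of an agent with zero surplus consists of her cheapest bundles. By (R), none of them is preferred to $x_\om$.
\end{proof}

We next compare Theorem \ref{thm:exist} with Theorem 1 of \citet{AD23}. Write $H_\om=X_\om-\sum_j\theta_{\om j}(Y_j+E(m^{(j)}))$. Their hypotheses give the following:
\begin{enumerate}[label=(AD\arabic*)]
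\item preferences are irreflexive, convex and jointly continuous in bundles and externalities, feasible consumption and production plans are bounded, and $\bar Y$ is closed and convex;
\item some agent $\om_0$ desires a commodity $s$, and $e_{\om_0}$ is interior to $H_{\om_0}$;\footnote{We read their strong monotonicity in $s$ as including $X_{\om_0}+\Rp\one_s\subset X_{\om_0}$. Their proof uses it in this way.}
\item $e_\om+t\one_s\in H_\om$ for every $\om$ and all $t$ near $0$;
\item at each feasible triple, each agent has a bundle that she prefers to her own at all prices in $\Delta^\circ$ simultaneously;
\item $\bar Y+Z$ is closed.
\end{enumerate}

\begin{corollary}\label{cor:AD}
Assume \textup{(AD1)--(AD3)}, and that no agent is satiated at any feasible triple and price in $\Delta^\circ$. Suppose that either every $Y_j$ is closed and convex, or preferences depend on production only through $\sum_jy_j$, with the continuity in \textup{(AD1)} holding in that variable. Then a quota equilibrium exists.
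\end{corollary}

\begin{proof}
Let $L$ be the identity in the first case and the sum in the second. The technology is then regular, and preferences are admissible. By (AD3), $A_\om\cap X_\om\neq\emptyset$, so no agent is a burden. By (AD2), $0$ is interior to $A_{\om_0}-X_{\om_0}$. Hence the quota is strictly feasible, and $\sigma_{\om_0}>0$ on $\Delta^\circ$. By (AD3), all surpluses are positive when $p_s>0$. So (R) holds with $M=\{s\}$.
\end{proof}

The alternative on production in Corollary \ref{cor:AD} does not appear in \citet{AD23}. Some condition of this kind is needed.

\begin{example}\label{ex:nonconvex}
The commodities are $\mathrm{CO}_2$, coal and electricity, with $k=1$, $Q=1$ and $Z=\{0\}$. A single agent has $X=\{0\}\times\Rp^2$ and $e=(0,3,1)$. The private firms are
\[
Y_1=\{0,(0,-1,1)\},\qquad Y_2=\{(v,-r,r):0\leq v\leq2,\ 0\leq r\leq1\}.
\]
Utility is $\beta x_2+x_3$, where $\beta=\frac12$ if firm 1 is idle and $\beta=2$ otherwise. All hypotheses of Theorem 1 of \citet{AD23} hold, but no quota equilibrium exists; see Appendix \ref{app:ex}.
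\end{example}

\subsection{Necessity of the No-Burden Condition}

Let $M$ be a non-empty set of commodities, and let $C=\{u\in\Rp^\ell:u_n=0\text{ for }n\notin M\}$. Suppose that $X_\om=\underline x_\om+C$, where the subsistence bundles $\underline x_\om$ may differ across agents. We call preferences \emph{monotone} if every agent desires every commodity in $M$. For $\alpha\in[0,1]^\Omega$, let
\[
K(\alpha)=C\cap\Big(\sum_\om\alpha_\om(A_\om-\underline x_\om)+Z\Big),\qquad K=K(1,\dots,1).
\]
These are the aggregate bundles available above subsistence when the agents are scaled by $\alpha$.

\begin{theorem}\label{thm:exact}
Fix all data of the economy except preferences. Suppose that $X_\om=\underline x_\om+C$ for all $\om$, the technology is regular, and the quota is strictly feasible. The following are equivalent:
\begin{enumerate}
\item no agent is a burden;
\item a quota quasi-equilibrium exists for all admissible preferences;
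\item a quota equilibrium exists for all admissible monotone preferences;
\item for every $c\in\R^\ell$ that is positive on $M$, a quota equilibrium exists when all agents have the utility function $u\mapsto c\cdot u$;
\item $K(\alpha)\subset K-C$ for all $\alpha\in[0,1]^\Omega$.
\end{enumerate}
\end{theorem}

\begin{proof}
Monotone preferences satisfy (R). The first part follows from \eqref{eq:surplus}. The second holds because $\underline x_\om$ is the only cheapest bundle when $p$ is positive on $M$. The preferences in (4) are admissible and monotone. So Theorem \ref{thm:exist} gives $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$.

$(4)\Rightarrow(5)$. The set $K$ is the image of $F(\{Q\})$ under $f\mapsto\sum_\om(x_\om-\underline x_\om)$, so it is non-empty, compact and convex. Fix $c$ positive on $M$, and an equilibrium for $c$. Its price is positive on $M$. Rescale the price so that $\min_{s\in M}p_s/c_s=1$. Then $p\geq c$ on $M$, and utility maximization gives
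\[
c\cdot(x_\om-\underline x_\om)=w_\om(p)-p\cdot\underline x_\om=\sigma_\om(p)\geq0.
\]
Let $\xi\in K(\alpha)$. Since $p\in Z^\circ$,
\[
c\cdot\xi\leq p\cdot\xi\leq\sum_\om\alpha_\om\sigma_\om(p)\leq\sum_\om\sigma_\om(p)=c\cdot\sum_\om(x_\om-\underline x_\om)\leq\max c\cdot K.
\]
By continuity, $c\cdot\xi\leq\max c\cdot K$ for every $c$ that is non-negative on $M$. The set $K-C$ is closed and convex, and a functional bounded above on it is non-negative on $M$. Hence $\xi$ cannot be strictly separated from $K-C$, and so belongs to it.

$(5)\Rightarrow(1)$. Let $\alpha$ and $x'$ satisfy \eqref{eq:scaled}, and let $I=\{\om:\alpha_\om=1\}$. If $I=\Omega$, then $x'$ is feasible. Otherwise, $\xi=\sum_\om\alpha_\om(x'_\om-\underline x_\om)$ lies in $K(\alpha)$, so there is $\xi'\in K$ with $\xi'-\xi\in C$. Give $x'_\om$ to each agent in $I$, and $\underline x_\om$ to each other agent. Then add the remainder $\xi'-\sum_{\om\in I}(x'_\om-\underline x_\om)\in C$ to the bundle of one agent outside $I$. The resulting allocation is feasible.
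\end{proof}

\begin{example}\label{ex:square}
We use the data of Example 1 of \citet{AD23}. The commodities are $\mathrm{CO}_2$, coal and electricity, with $k=1$ and $Z=\{0\}\times\R_{\leq0}\times\{0\}$. Each of two agents has consumption set $\{0\}\times\Rp^2$ and one unit of coal. Agent 1 owns the firm $Y_1=\{(r,-r,r):r\geq0\}$. Let $0<Q<2$.

Survival in autarky requires $q_2=0$. Appendix \ref{app:ex} shows that equilibrium exists for all admissible monotone preferences if and only if
\[
q_1\leq1\quad\text{and}\quad q_2\leq1.
\]
Thus, if the government holds the quota and rebates equally, equilibrium exists for every $Q\in(0,2)$. If the private firm holds the quota, existence for all such preferences holds exactly when $Q\leq1$. For instance, with $Q=\frac32$ and utility $4x_2+x_3$ there is no equilibrium.
\end{example}

The next example shows that the assumptions on the quota and on the consumption sets cannot be removed from Theorem \ref{thm:exact}.

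\begin{example}\label{ex:limits}
Let $Z=\{0\}$.
\begin{enumerate}[(a)]
\item One agent has $X=\{0\}\times\Rp$ and $e=(0,1)$. Let $Y_1=\{(v,r):v\geq0,\ 0\leq r\leq\sqrt v\}$, $k=1$ and $Q=0$. The quota is feasible and no agent is a burden, but no equilibrium exists for monotone preferences.
\item Let $k=2$ and $\ell=4$. Let $X_1=\Rp\one_3$, $X_2=\Rp\one_4$, $e_1=2\cdot\one_3$, $e_2=2\cdot\one_4$, $q_1=(1,0)$ and $q_2=(0,1)$. Each agent owns a firm with production set $\{(v_1,v_2,-v_2,-v_1):v\in\Rp^2\}$. The quota is strictly feasible, and equilibrium exists whenever each agent desires the commodity she consumes. Yet the no-burden condition fails.
\end{enumerate}
\end{example}

\section{The Choice of Rebates and of the Quota}\label{sec:choice}

We now let the government adjust part of its policy. We use the following assumption, which involves neither the quota nor the rebate shares:
\begin{enumerate}
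\item[(S)] There are a commodity $s$, desired by all agents, and $\varepsilon>0$ such that $e_\om-\varepsilon\one_s\in X_\om-\sum_j\theta_{\om j}Y_j$ for all $\om$.
\end{enumerate}
That is, each agent can survive with no net emissions and some of commodity $s$ to spare. We use this $s$ in the definition of states. Assumption (S) implies
\begin{equation}\label{eq:spare}
\varphi_\om(0,p)\geq\varepsilon p_s\qquad\text{for all }\om\text{ and }p.
\end{equation}
In particular, $\varphi_\om(0,p)\geq0$ on $P$.

\subsection{Existence over the Range of Quotas}

When $k=1$, an \emph{unregulated equilibrium} is an $\R$-feasible triple and a price $p\in\Delta^\circ$ with $p_1=0$ that satisfy conditions (1) and (2) of Definition \ref{def:eq}. This notion does not depend on the rights, since they are worthless at $p$.

\begin{theorem}\label{thm:range}
Assume \textup{(S)}, and let $Q$ be strictly feasible.
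\begin{enumerate}
\item Suppose that the technology is regular, preferences are admissible, and the government firm holds the entire quota. Then a quota equilibrium exists for some choice of rebate shares.
\item Let $k=1$. Suppose that the technology is regular and preferences are admissible on $(-\infty,Q]$, and that no unregulated equilibrium emits less than $Q$. Then a quota equilibrium exists for every distribution of $Q$ among the firms and all rebate shares.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the standard choice of $G$ in both parts.

(1) Let $\cQ=\{Q\}$. As $Y_0=\{0\}$, the set of consistent states does not depend on the rebate shares. Let $\kappa\geq0$ be a continuous function of the state that vanishes exactly on this closed set. Let $R$ exceed the norm of every feasible bundle, and put
\[
\delta_\om(\zeta)=\max\{p\cdot(x_\om-u):u\in X_\om,\ \|u\|\leq R\}\geq0.
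\]
This function is continuous. It is positive exactly when $x_\om$ does not minimize $p$ on $X_\om$.

At a consistent state, $p\neq0$. So \eqref{eq:walras} and strict feasibility give an agent with $\delta_\om>0$. By Lemma \ref{lem:dual}(2), this agent has $\lambda_\om>0$. Hence the shares
\[
\vartheta_\om(\zeta)=\frac{\lambda_\om(\delta_\om+\kappa)}{\sum_{i\in\Omega}\lambda_i(\delta_i+\kappa)}
\]
are defined and continuous at all states. Let $\rho_\om(\zeta,p')=\vartheta_\om(\zeta)\,\tau(p')\cdot Q$. Condition (a) of Proposition \ref{prop:fp} is clear. Condition (b) follows from \eqref{eq:spare}, since $\vartheta_\om=0$ when $\lambda_\om=0$.

The resulting state gives a quota quasi-equilibrium for the rebate shares $\vartheta(\zeta)$, with $p\cdot x_\om=w_\om(p)$ for all $\om$. Some agent has positive surplus, so $p_s>0$ by Lemma \ref{lem:convex}(2). If an agent had zero surplus, then $\delta_\om=0$ and hence $\vartheta_\om=0$. Her surplus would then be $\varphi_\om(0,p)\geq\varepsilon p_s>0$, a contradiction. All surpluses are therefore positive, and Lemma \ref{lem:convex}(2) gives a quota equilibrium.

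(2) We follow the usual device of allowing rights to go unused. Let $\cQ=(-\infty,Q]$ and $\rho_\om(\zeta,p')=\tau(p')q_\om$. Finiteness of $\Phi$ forces $\tau\geq0$ at every shadow price, so (b) follows from \eqref{eq:spare}. At a consistent state, $\tau(p)v=\tau(p)Q$ by Lemma \ref{lem:dual}(2), which gives (a).

At the resulting state, $p\cdot x_\om=w_\om(p)$ for all $\om$. By \eqref{eq:surplus}, \eqref{eq:support} and Lemma \ref{lem:convex}(2), $p_s>0$. By \eqref{eq:spare}, all surpluses are positive. So conditions (1) and (2) of Definition \ref{def:eq} hold. If $v<Q$, then $\tau(p)=0$, and we have an unregulated equilibrium that emits less than $Q$. Hence $v=Q$.
\end{proof}

\subsection{Existence of a Full Pareto Optimal Quota Equilibrium}

Suppose now that total emissions are the only externality. Agent $\om$ has a relation $\succ_\om$ on $T_\om=X_\om\times\Rp^k$, and $U_\om(f,p)=\{u:(u,v)\succ_\om(x_\om,v)\}$.

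A triple is \emph{weakly full Pareto optimal} if no $\Rp^k$-feasible triple is strictly preferred by all agents. It is \emph{full Pareto optimal} if no such triple is strictly better for some agent and strictly worse for none. A \emph{sharing rule} is a continuous map that assigns to each $v\in\Rp^k$ firm quotas $-m^{(j)}(v)\in\Rp^k$ with sum $v$. It determines continuous rights $q_\om(v)\geq0$ with sum $v$.

\begin{theorem}\label{thm:pareto}
Assume \textup{(S)}, that the technology is regular on $\Rp^k$, and that some quota is strictly feasible. Suppose that, for each $\om$:
\begin{enumerate}[(i)]
\item $\succ_\om$ is irreflexive, has open graph in $T_\om\times T_\om$, and has convex upper contour sets;
\item if $(u,v')\succ_\om(u_0,v_0)$ and $0\leq v''\leq v'$, then $(u,v'')\succ_\om(u_0,v_0)$.
\end{enumerate}
Then, for every sharing rule and all rebate shares, some quota has a quota equilibrium that is weakly full Pareto optimal. It is full Pareto optimal if every $\succ_\om$ is negatively transitive.
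\end{theorem}

\begin{proof}
Let $\cQ=\Rp^k$. Obtain $G$ by applying Lemma \ref{lem:convex}(3) to the upper contour sets at $(x_\om,v)$ in $T_\om$, writing the normal vectors as $(g_\om,-h_\om)$. These sets contain $(x_\om+t\one_s,v)$ for $t>0$, so they are non-empty and $(g_\om)_s\geq0$. Let $\rho_\om(\zeta,p')=h^+\cdot q_\om(v)$, where $h^+$ is the coordinatewise positive part of $h$. Condition (b) of Proposition \ref{prop:fp} follows from \eqref{eq:spare}. Condition (a) follows from the next claim.

\begin{claim}
At a consistent state, $\rho_\om=\tau(p)\cdot q_\om(v)$.
\end{claim}
\begin{proof}
Only coordinates $n$ with $v_n>0$ contribute to either side. For these, $\tau(p)_n=h_n$ by Lemma \ref{lem:dual}(2). Let $v''$ be $v$ with its $n$-th coordinate set to zero. By (ii), $(x_\om+t\one_s,v'')\succ_\om(x_\om,v)$ for all $t>0$. So $t(g_\om)_s+(h_\om)_nv_n\geq0$. Letting $t\to0$ gives $(h_\om)_n\geq0$ for every $\om$, and hence $h_n\geq0$.
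\end{proof}

Take the state given by Proposition \ref{prop:fp}, and a feasible triple $(x,y,v)$ with outcome $f$. Set the quota equal to $v$. Then firms maximize profit at $p$, and $p\cdot x_\om=w_\om(p)$ for all $\om$. Define
\[
\beta_\om(u,v')=p\cdot(u-x_\om)-\lambda_\om h_\om\cdot(v'-v).
\]
By Lemma \ref{lem:dual}(2),
\[
\beta_\om(u,v')\geq\lambda_\om\big(g_\om\cdot(u-x_\om)-h_\om\cdot(v'-v)\big).
\]
So $\beta_\om\geq0$ on the upper contour set at $(x_\om,v)$. If $\lambda_\om>0$, the inequality is strict at the points of that set in $\ri T_\om$.

Let $x'\in\cA$, $y'\in Y$, $z'\in Z$ and $v'\in\Rp^k$, and put $b=e+\sum_jy'_j+z'-\sum_\om x'_\om-E(v')$. Lemma \ref{lem:dual}(2) also gives
\begin{equation}\label{eq:beta}
\sum_\om\beta_\om(x'_\om,v')\leq p\cdot\sum_\om(x'_\om-x_\om)-\tau(p)\cdot(v'-v)\leq-p\cdot b.
\end{equation}

We first show that $p_s>0$. By openness, there are a strictly positive $v'$ near $v$ and points $x'_\om\in\ri X_\om$ near $x_\om+\one_s$ such that $(x'_\om,v')\succ_\om(x_\om,v)$ for all $\om$. For this choice the left side of \eqref{eq:beta} is positive, so $p\neq0$. By strict feasibility, there is another choice with $p\cdot b>0$. Thus some $\beta_\om$ takes a negative value on $T_\om$. Lemma \ref{lem:convex}(2) gives $p_s=\beta_\om(x_\om+\one_s,v)>0$.

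Since $\rho_\om\geq0$, \eqref{eq:spare} shows that every agent has positive surplus. So every $\beta_\om$ takes a negative value, and is therefore positive on the upper contour set. Restricting to $v'=v$ shows that $(x,y,v)$ and $\hat p$ form a quota equilibrium.

For any $\Rp^k$-feasible triple $(x',y',v')$, we can take $b=0$ in \eqref{eq:beta}. Then $\sum_\om\beta_\om(x'_\om,v')\leq0$, so not all agents strictly prefer that triple.

Finally, assume negative transitivity. Suppose that $(x_\om,v)\not\succ_\om(x'_\om,v')$. Since $(x'_\om+t\one_s,v')\succ_\om(x'_\om,v')$, we get $(x'_\om+t\one_s,v')\succ_\om(x_\om,v)$ for all $t>0$. Hence $\beta_\om(x'_\om,v')\geq0$. A Pareto improvement would therefore make $\sum_\om\beta_\om(x'_\om,v')$ positive, which is impossible.
\end{proof}

\begin{example}\label{ex:pareto}
The commodities are $\mathrm{CO}_2$ and electricity, with $k=1$ and $Z=\{0\}$. Each of two agents has consumption set $\{0\}\times\Rp$ and one unit of electricity. Agent 1 owns the firm
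\[
Y_1=\{(v,r):0\leq v\leq2,\ 0\leq r\leq\min\{v,1\}\}.
\]
The government holds the quota and rebates all revenue to agent 2. The utility from $u$ units of electricity is $u\exp(-2v/3)$ for agent 1, and $u$ for agent 2. Theorem \ref{thm:pareto} applies, yet every feasible quota has a Pareto dominated equilibrium; see Appendix \ref{app:ex}.
\end{example}

\section{Concluding Remarks and Future Work}\label{sec:conclude}

For orthant consumption sets and strictly feasible quotas, existence across all admissible monotone preferences is equivalent to the absence of burdens. Externalities, price dependence and intransitivity create no failure that identical linear utilities would not reveal. Three limitations remain:
\begin{enumerate}
\item For general consumption sets, the condition is sufficient but need not be necessary, by Example \ref{ex:limits}(b). We do not have an exact criterion in that generality.
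\item Quotas that are feasible but not strictly feasible are not covered. Example \ref{ex:limits}(a) shows that they require a further assumption.
\item When some agent is a burden, equilibrium may still exist for particular preferences. Theorem \ref{thm:range}(2) gives a sufficient condition, but we have not characterized these preferences.
\end{enumerate}

\appendix

\section{The Fixed Point Argument}\label{app:fp}

\subsection{Separation and Shadow Prices}

\begin{proof}[Proof of Lemma \ref{lem:convex}]
(1) The point $(0,V)$ is not interior to $\cC$. So there is $(p,\mu)\neq0$ with $p\cdot b+\mu t\leq\mu V$ on $\cC$. Letting $t\to-\infty$ gives $\mu\geq0$. If $\mu=0$, then $p\cdot b\leq0$ for all $b$ near $0$, so $p=0$, a contradiction. Divide by $\mu$.

(2) If the function vanished at $u\in U$, a small move from $u$ toward a point where it is negative would stay in $U$ and make it negative.

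(3) Let $W$ be the linear span of $T-T$. Let $N(\xi)$ be the set of unit vectors $g\in W$ with $g\cdot(u-a(\xi))\geq0$ for all $u\in U(\xi)$. It is non-empty, by separation in the affine hull of $T$. Lower hemicontinuity of $U$ implies that $N$ has closed graph. By Carath\'eodory's theorem, so does $G=\conv N$.

As $\ri T$ is dense in $T$, it meets $U(\xi)$. If $u\in U(\xi)\cap\ri T$ and $g\in N(\xi)$, then $u-\eta g\in U(\xi)$ for small $\eta>0$. So $g\cdot(u-a(\xi))\geq\eta\,g\cdot g>0$. Both inequalities are preserved under convex combinations of $g$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
For $(x,y,z,v)\in\cA\times Y\times Z\times\cQ$, put $b=e+\sum_jy_j+z-\sum_\om x_\om-E(v)$. Then
\begin{multline}\label{eq:lagr}
p\cdot b+\sum_\om c_\om\cdot x_\om-h\cdot v\\
=p\cdot e+\sum_jp\cdot y_j+\sum_\om(c_\om-p)\cdot x_\om+(\tau(p)-h)\cdot v+p\cdot z.
\end{multline}
The supremum of the right side is $\Phi(c,h,p)$ if $p\in Z^\circ$, and is $+\infty$ otherwise.

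At an optimal triple we can choose $z$ so that $b=0$, and the left side is then $V(c,h)$. This proves (1). If $p\in D(c,h)$, each term on the right must attain its supremum. In particular $p\cdot z=0$, which gives \eqref{eq:walras}. This proves (2).

To see that $D(c,h)\neq\emptyset$, apply Lemma \ref{lem:convex}(1) to the set of pairs $(b,t)$ with $t\leq\sum_\om c_\om\cdot x_\om-h\cdot v$. This set is convex because $\bar Y$ is convex. Its projection has $0$ in its interior because $\cQ$ contains a strictly feasible quota.

The function $V$ is continuous, since $F(\cQ)$ is compact. Each term of $\Phi$ is a supremum of linear functions of $(c,h,p)$, so it is convex and lower semicontinuous. Hence $D$ has convex values and closed graph.

For small $\eta>0$, fix $2\ell$ quadruples $(x,y,z,v)$ with $b=\pm\eta\one_n$, $1\leq n\leq\ell$. For $p\in D(c,h)$, the left side of \eqref{eq:lagr} is at most $V(c,h)$ at each of them. This bounds $|p_n|$ uniformly for bounded $(c,h)$, and completes the proof of (3).

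On the graph of $D$, the terms of $\Phi$ are finite and lower semicontinuous, and their sum is the continuous function $V$. Each term is therefore also upper semicontinuous. Finally, fix an optimal triple for $(c,h)$. By (2), on $D(c,h)$ we have
\[
\varphi_\om(c_\om,p)=p\cdot\Big(e_\om+\sum_j\theta_{\om j}y_j\Big)+(c_\om-p)\cdot x_\om,
\]
which is affine in $p$. This proves (4).
\end{proof}

\subsection{Balancing the Budgets}

We use the following result \citep[Theorem 3.2.1]{AF90}.

\begin{quote}
\emph{Let $\Sigma\subset\R^d$ be non-empty, compact and convex. Let $\Psi$ be an upper hemicontinuous correspondence from $\Sigma$ to $\R^d$ with non-empty, compact and convex values. Suppose that, for every $\zeta\in\Sigma$, the set $\Psi(\zeta)$ meets the tangent cone $\operatorname{cl}\bigcup_{t>0}t(\Sigma-\zeta)$. Then $0\in\Psi(\zeta)$ for some $\zeta\in\Sigma$.}
\end{quote}
Only one element of $\Psi(\zeta)$ has to be tangent. This is why solvency is needed at only one shadow price.

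\begin{proof}[Proof of Proposition \ref{prop:fp}]
Write $p_{-s}$ for $p$ without its $s$-th coordinate. The cone $Z^\circ$ is a product of copies of $\R$ and $\Rp$. Hence $\hat p\mapsto\hat p_{-s}$ is a homeomorphism of $\Delta_+$ onto a compact convex set, with inverse given by $\hat p_s=1-\|\hat p_{-s}\|$. Under this identification, the set $\Sigma$ of states is compact and convex.

For $\zeta\in\Sigma$ and $p'\in D(c,h)$, let
\[
t_\om=\varphi_\om(c_\om,p')+\rho_\om(\zeta,p')-c_\om\cdot x_\om.
\]
Let $\Psi(\zeta)$ be the set of vectors
\[
\Big(f'-f,\quad t-\Big(\sum_\om t_\om\Big)\lambda,\quad\gamma'-\gamma,\quad p'-p,\quad p_{-s}-\|p\|\hat p_{-s}\Big),
\]
where $f'$ attains $V(c,h)$, $\gamma'\in G(f,\hat p)$ and $p'\in D(c,h)$. By Lemma \ref{lem:dual}(3) and (4), $\Psi$ has compact graph and non-empty convex values. In particular, it is upper hemicontinuous.

Choose $p'$ as in (b). We check that each component is tangent to the corresponding factor of $\Sigma$.
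\begin{itemize}
\item The first, third and fourth components point from the current point to another point of the factor.
\item The coordinates of the second component sum to zero. When $\lambda_\om=0$, its $\om$-th coordinate is $\varphi_\om(0,p')+\rho_\om(\zeta,p')\geq0$.
\item The fifth component is zero if $p=0$. Otherwise it is a positive multiple of $(p/\|p\|)_{-s}-\hat p_{-s}$, and $p/\|p\|\in\Delta_+$.
\end{itemize}
Hence $0\in\Psi(\zeta)$ for some $\zeta$.

At this state, $f$ is optimal, $\gamma\in G(f,\hat p)$ and $p=p'\in D(c,h)$. Also $p_{-s}=\|p\|\hat p_{-s}$. Since $p_s\geq0$, we have $p_s=\|p\|-\|p_{-s}\|=\|p\|\hat p_s$. So $\zeta$ is consistent. By Lemma \ref{lem:dual}(2),
\[
t_\om=p\cdot e_\om+\sum_j\theta_{\om j}\Pi_j(p)+\rho_\om(\zeta,p)-p\cdot x_\om.
\]
By (a) and \eqref{eq:walras}, $\sum_\om t_\om=0$. Since the second component vanishes, $t=0$.
\end{proof}

\section{Detailed Analysis of Examples}\label{app:ex}

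\subsection{Example \ref{ex:nonconvex}}
The set $\bar Y=\{(v,-r,r):v,r\in[0,2]\}$ is compact and convex. Preferences are linear, monotone and locally constant in $y$. The set $X-\bar Y+E(Q)$ contains $[-1,1]\times\Rp^2$, so $e$ is in its interior. The hypotheses of Theorem 1 of \citet{AD23} follow, with electricity as the commodity $s$.

Every feasible bundle contains both coal and electricity. At an equilibrium we would therefore have $p_3>0$ and $p_2=\beta p_3$. Firm 1 would earn $(1-\beta)p_3$ by operating. This is positive when it is idle and negative when it operates, so it cannot be maximizing profit.

\subsection{Example \ref{ex:square}}
The technology is regular. The quota is strictly feasible, since $\{(r-Q,2-r-a,r-a'):r,a,a'\geq0\}$ is a neighborhood of $0$.

Let both agents have utility $c_2x_2+c_3x_3$, with $c_2,c_3>0$. At an equilibrium, $p_2,p_3>0$ and all income is spent, so no coal is disposed of. Total consumption is $(0,2-Q,Q)$. As both goods are consumed, we can rescale so that $(p_2,p_3)=(c_2,c_3)$. Zero profit gives $\tau(p)=c_3-c_2$, and hence
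\[
w_\om(p)=c_2(1-q_\om)+c_3q_\om.
\]
Both incomes must be non-negative. Conversely, if they are, dividing total consumption in proportion to income gives an equilibrium. They are non-negative for all $c_2,c_3>0$ exactly when $q_1,q_2\leq1$, and Theorem \ref{thm:exact} applies. For $q_1=\frac32$ and $(c_2,c_3)=(4,1)$, agent 1's income is $-\frac12$.

\subsection{Example \ref{ex:limits}}
(a) The agent survives in autarky, so Remark \ref{rem:hyp}(1) applies. Equilibrium requires $p_2>0$ and the production plan $0$. But $p_1v+p_2\sqrt v>0$ for small $v>0$.

(b) The set $\{(v_1-1,v_2-1,2-v_2-a,2-v_1-a'):v_1,v_2,a,a'\geq0\}$ is a neighborhood of $0$, so the quota is strictly feasible. The only feasible allocation is $x_1=\one_3$, $x_2=\one_4$. At $p=\frac14(1,1,1,1)$, every production plan earns zero and each income is $\frac14$. This gives an equilibrium. However, $\alpha=(1,\frac12)$, $x'_1=\frac32\one_3$ and $x'_2=0$ satisfy \eqref{eq:scaled}, with total emissions $(1,\frac12)$.

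\subsection{Example \ref{ex:pareto}}
The feasible quotas form the interval $[0,2]$.

If $Q<1$, there is an equilibrium with price $(-\frac12,\frac12)$, production $(Q,Q)$, and electricity consumptions $1$ and $1+Q$. Raise emissions by a small $\eta>0$, and give the extra output to agent 1. Her utility is multiplied by $(1+\eta)\exp(-2\eta/3)>1$.

If $Q\geq1$, there is an equilibrium with price $(0,1)$, production $(Q,1)$, and electricity consumptions $2$ and $1$. Lower emissions to $1-\eta$, and take the lost output from agent 1. Her utility is multiplied by at least $(1-\eta/2)\exp(2\eta/3)$, which exceeds $1$ for small $\eta>0$.

In both cases agent 2 is unaffected.

\end{document}
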